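# Sharp asymptotics for card guessing with yes/no feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deck with $m$ cards of each of $n$ types is shuffled. A player guesses the cards in turn and is told only whether each guess was correct. We prove that the largest and smallest expected scores are $m\pm c_n\sqrt m+o(\sqrt m)$ as $m\to\infty$, uniformly in $n\ge2$, where $c_n$ is the value of an explicit Brownian control problem. We also prove square-root bounds for arbitrary decks, which settle a conjecture of Nie. Finally, we show that the optimal scores converge as $n\to\infty$ for each fixed $m$. For $m=2$, the case raised by Diaconis and Graham in 1981, we determine the limit of the maximum and an asymptotically optimal strategy.

## 1. Introduction

A deck contains $s_i\ge1$ cards of type $i\in[n]$, where $n\ge2$, and has $N=\sum s_i$ cards. It is shuffled uniformly. Before each card is dealt, the player names a type and then learns only whether the guess was correct. Let $S$ be the number of correct guesses. When every $s_i$ equals $m$, let $P^+_{m,n}$ and $P^-_{m,n}$ be the maximum and minimum of $\mathbb ES$ over all strategies.

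Litwack, Pikhurko and Pongnumkul [LPP] studied the game of Dundee, in which the player must avoid every coincidence. Their advance version is the problem of maximizing $\mathbb P(S=0)$ here, since a surviving player has heard only "no". If play continues after a coincidence, the feedback becomes informative and one reaches the problem of Diaconis and Graham [DG]: determine $P^\pm_{m,n}$. In this problem the conditional probabilities are ratios of permanents [CDGM], and the greedy strategy is not optimal [DG].

### Previous results

- The case $n=2$ was solved by Blackwell and Hodges [BH]: $P^\pm_{m,2}=m\pm\frac12\sqrt{\pi m}+O(1)$.
- The case $m=1$ was solved in [DG], where it was asked whether $P^+_{2,n}$ is bounded.
- Diaconis, Graham, He and Spiro [DGHS] answered this by proving $P^+_{m,n}\le m+O(m^{3/4}\log^{1/4}m)$ for $n$ large in terms of $m$.
- Diaconis, Graham and Spiro [DGS] proved $|P^\pm_{m,n}-m|\ge\sqrt m/40$ for $n\ge8m$, and $\liminf_nP^+_{2,n}\ge2.91$.
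- Nie [N] proved $P^+_{m,n}\le m+500\sqrt m$ for $n\ge1200\sqrt m$, and conjectured that the restriction on $n$ can be dropped.
- Luo [L] proved $P^-_{m,n}\ge m-3m^{3/4}$ for $n\ge m$, and $P^+_{m,n}<(e-1)m$. Luo asked for the true scale of the effect of feedback, whether $\lim_nP^+_{m,n}$ exists, and what its value is for $m=2$.

### New results

**Theorem 1.** *For every deck and every strategy,*
$$s_{\min}-\sqrt{8s_{\min}}\ \le\ \mathbb ES\ \le\ s_{\max}+2\sqrt{s_{\max}}+\log s_{\max}+20 .$$

Constant guesses achieve $s_{\min}$ and $s_{\max}$. Theorem 1 proves Nie's conjecture, and it improves Luo's exponent $3/4$ to the optimal $1/2$ for all $n$.

We next define the sharp constants. For $2\le n<\infty$, let $G$ be the $n\times n$ matrix with diagonal entries $1$ and all other entries $-1/(n-1)$. For $n=\infty$, put $[n]=\mathbb N$ and $G=I$. Identify a nonnegative vector $\tau$ with the corresponding diagonal matrix, and when $|\tau|:=\sum\tau_i<1$ set
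$$A(\tau)=(I-G\tau)^{-1}G .$$
Let $W$ be a standard real Brownian motion. A *control* is an $[n]$-valued process $g$ that is predictable for the filtration of $W$. Put
$$\tau(u)=\int_0^ue_{g(r)}\,dr,\qquad Z(u)=\int_0^uA(\tau(r))e_{g(r)}\,dW(r),\qquad J_n(g)=\mathbb E\int_0^1Z_{g(u)}(u)\,du,$$
where the $e_i$ are the standard basis vectors. Define
$$c_n=\sqrt{1-1/n}\ \sup_gJ_n(g).$$

**Theorem 2.** *As $m\to\infty$, uniformly in $n\ge2$,*
$$P^\pm_{m,n}=m\pm c_n\sqrt m+o(\sqrt m).$$
*Moreover $0.19<c_n\le\pi/2$ for all $n$, and $c_n\to c_\infty$, where $0.597<c_\infty<0.840$.*

For $n=2$ we have $A(\tau)=G/(1-|\tau|)$, which gives $c_2=\sqrt\pi/2\approx0.886$, in agreement with [BH]. Thus the advantage is smaller with many types than with two. With complete feedback the corresponding constant grows like $\sqrt{\log n}$ [DG]. We do not have a closed form for $c_n$ when $n\ge3$.

**Theorem 3.** *(a) For each fixed $m$, both limits $\lim_{n\to\infty}P^\pm_{m,n}$ exist. They are the values of the interval game of Section 6.*

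*(b) Let $v$ be the unique continuous solution on $[0,1]$ of*
$$v(h)=2\int_0^h\Big[1-s+\max\{(1-s)v(h-s),\,w(h-s)\}\Big]ds,\qquad w(h)=\int_0^h(1+v).\tag{1}$$
*Then $\lim_nP^+_{2,n}=v(1)$, and the following strategy attains the limit. Guess a new type until the guess is correct. Suppose this took $sN$ guesses and $xN$ cards remain. If $w(x)>(1-s)v(x)$, keep guessing this type until it is correct again. Then, in either case, repeat with a new type.*

Numerical quadrature, which no proof uses, gives $v(1)\approx2.992$. The values of $P^+_{2,n}$ computed in [DGS] for $3\le n\le10$ are all slightly above $3$.

The main idea is to study the law of the bottom card given the feedback so far. This law is a martingale, and Alexandrov's inequality for permanents bounds its increments independently of the number of types.

## 2. How fast the player learns

It suffices to consider deterministic strategies. Let $C_t$ be the type of card $t$, let $g_t$ be the guess, and put $y_t=\mathbf 1\{C_t=g_t\}$. Let $\mathcal F_t=\sigma(y_1,\dots,y_t)$ and $S_t=y_1+\dots+y_t$.

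Among the first $t$ guesses, let $T_i(t)$ be the number naming $i$. Of these, $H_i(t)$ are hits and $b_i(t)$ are misses. For $t<N$ put
$$p_j(t)=\mathbb P(C_N=j\mid\mathcal F_t).$$
The vector $p(t)$ is a martingale.

A history up to time $t$ is an event of the form $\{C_l\in E_l\text{ for all }l\le t\}$. Given the history, the remaining cards are therefore exchangeable, and each has law $p(t)$. In particular,
$$q_t:=\mathbb P(y_t=1\mid\mathcal F_{t-1})=p_{g_t}(t-1).$$
Throughout, $\|\cdot\|$ is the Euclidean norm or the associated operator norm.

We use Alexandrov's inequality [LW, Chapter 12]: if the row $a$ and the $(N-2)\times N$ matrix $V$ are nonnegative, and $z$ is any real row, then
$$\operatorname{per}(a,z,V)^2\ge\operatorname{per}(a,a,V)\operatorname{per}(z,z,V).$$

**Lemma 4.** *Condition on an event $\{C_l\in E_l\text{ for all }l\}$ of positive probability that leaves $k+1\ge2$ positions unrestricted. Let $C,C'$ be the types at two of these positions. For all real functions $\varphi,\chi$,*
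$$\operatorname{Cov}(\varphi(C),\varphi(C'))\le0,\qquad|\operatorname{Cov}(\varphi(C),\chi(C'))|\le\frac1k\sqrt{\operatorname{Var}\varphi(C)\operatorname{Var}\chi(C)} .$$

*Proof.* Index columns by the $N$ individual cards. Let the rows of $V$ be the indicators of the cards allowed at the other $N-2$ positions. Then
$$\mathbb E\,\varphi(C)\chi(C')=\operatorname{per}(\varphi,\chi,V)/\operatorname{per}(1,1,V).$$
Alexandrov's inequality with $a=1$ shows that the symmetric form $K(\varphi,\chi)=-\operatorname{Cov}(\varphi(C),\chi(C'))$ is positive semidefinite.

The sum of $\varphi$ over the unrestricted positions has variance $(k+1)(\operatorname{Var}\varphi(C)-kK(\varphi,\varphi))$. Hence $K(\varphi,\varphi)\le\operatorname{Var}\varphi(C)/k$. Apply Cauchy–Schwarz to $K$. ∎

**Lemma 5.** *For $1\le t<N$, omitting terms with $p_j(t-1)=0$,*
$$\mathbb E\Big[\sum_j\frac{(p_j(t)-p_j(t-1))^2}{p_j(t-1)}\ \Big|\ \mathcal F_{t-1}\Big]\le\frac1{(N-t)^2}.$$

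*Proof.* Condition on $\mathcal F_{t-1}$ and write $q=q_t$. We may assume $0<q<1$. By the martingale property, $p(t)-p(t-1)=(y_t-q)z$ for a fixed vector $z$ with sum zero.

Put $\varphi(j)=z_j/p_j(t-1)$ and $Q=\sum_jz_j^2/p_j(t-1)$. Then $\operatorname{Var}\varphi(C_N)=Q$ and $\operatorname{Cov}(y_t,\varphi(C_N))=q(1-q)Q$. Lemma 4 with $k=N-t$ gives
$$q(1-q)Q\le\sqrt{q(1-q)Q}\,/(N-t).$$
The expectation in the lemma equals $q(1-q)Q$. ∎

The upper bound in the next lemma is from [DGHS], and the lower bound is from [L]. We include the short proof.

**Lemma 6.** *At any time $t<N$,*
$$\Big(1-\frac{s_{\max}}{N-t}\Big)\frac{s_j-H_j}{N-S_t-b_j}\le p_j\le\frac{s_j-H_j}{N-S_t-b_j}.$$

*Proof.* Condition on $\mathcal F_t$. If position $l$ was a miss on $i\ne j$, swapping cards $l$ and $N$ is a bijection from $\{C_N=j\}$ to $\{C_l=j,\ C_N\ne i\}$. By exchangeability, $\mathbb P(C_N=i\mid C_l=j)\le s_i/(N-t)$. Therefore
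$$\big(1-s_{\max}/(N-t)\big)\mathbb P(C_l=j)\le p_j\le\mathbb P(C_l=j).$$
This also holds for $l>t$. Sum over these $N-S_t-b_j$ positions, which together contain exactly $s_j-H_j$ cards of type $j$. ∎

## 3. Proof of Theorem 1

Put $\mu_t=(N-t-\frac12)^{-1}$, so that $\sum_{l=1}^t(N-l)^{-2}\le\mu_t$. By convexity,
$$\sum_{R=1}^M(R-\tfrac12)^{-1/2}\le2\sqrt M,\qquad\sum_{R=L+1}^N(R-\tfrac12)^{-1}\le\log(N/L).\tag{2}$$

**Lower bound.** Let $K_t=\mathrm{KL}(p(t)\,\|\,p(0))$ be the relative entropy. Relative entropy is at most the $\chi^2$-divergence, so the martingale property and Lemma 5 give
$$\mathbb EK_t=\sum_{l=1}^t\mathbb E\,\mathrm{KL}(p(l)\,\|\,p(l-1))\le\mu_t .$$
The expression $x\log(x/y)-x+y$ is nonnegative, and it is at least $(y-x)^2/(2y)$ when $x\le y$. Hence $p_j(t)\ge p_j(0)-\sqrt{2p_j(0)K_t}$ for every $j$.

The function $y\mapsto y-\sqrt{2yK_t}$ increases wherever it is positive. With $\rho=s_{\min}/N$, it follows that $p_j(t)\ge\rho-\sqrt{2\rho K_t}$ for every $j$. Thus $\mathbb Eq_{t+1}\ge\rho-\sqrt{2\rho\mu_t}$. Summing with (2) proves the lower bound.

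**Upper bound.** Now put $s=s_{\max}$, $\rho=s/N$ and $D_t=(\mathbb E\|p(t)-p(0)\|^2)^{1/2}$. Then $\mathbb E\max_jp_j(t)\le\rho+D_t$. Orthogonality of martingale increments and Lemma 5 give
$$0\le D_t^2-D_{t-1}^2\le(\rho+D_{t-1})/(N-t)^2 .$$
So $D_t^2\le(\rho+D_t)\mu_t$, which implies
$$D_t\le\sqrt{\rho\mu_t}+\mu_t .\tag{3}$$

Let $L=\max\{1,\lfloor N/2s\rfloor\}$ and $t_0=N-L$. Then $N/4s\le L\le N/s$ and $t_0\ge N/2$. By (2) and (3),
$$\mathbb ES_{t_0}\le s+2\sqrt s+\log(4s)\le4.4s .$$
It remains to prove
$$\mathbb E(S-S_{t_0})\le18 .\tag{4}$$

Let $j^*$ be a type with the most misses at time $t_0$. The number of later hits on $j^*$ is at most the number of cards of that type among the last $L$. Its expectation is at most $L(\rho+D_{t_0})\le3+\sqrt2$.

For $j\ne j^*$ and $t\ge t_0$,
$$N-S_t-b_j(t)\ge\sum_{i\ne j}b_i(t_0)\ge(t_0-S_{t_0})/2 .$$
Lemma 6 therefore gives
$$p_j(t)\le\min\Big\{1,\frac{2s}{t_0-S_{t_0}}\Big\}\le\frac{2s+S_{t_0}}{t_0}.$$
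These types contribute at most $6.4sL/t_0\le12.8$ in expectation. This proves (4) and the theorem. ∎

## 4. The control problem

Put $\gamma=\|Ge_i\|=(1-1/n)^{-1/2}\le\sqrt2$. The entries of $G$ have modulus at most $1$, so $\|G\tau x\|_\infty\le|\tau|\,\|x\|_\infty$. Also $\|G\tau x\|\le\gamma|\tau|\,\|x\|_\infty$. Summing the Neumann series gives
$$\|(I-G\tau)^{-1}\|_{\infty\to\infty}\le\frac1{1-|\tau|},\quad\|(I-G\tau)^{-1}\|\le\frac{\sqrt2}{1-|\tau|},\quad\|A(\tau)e_i\|\le\frac\gamma{1-|\tau|}.\tag{5}$$
We have $\|G\|\le2$ and $A(\tau)-A(\tau')=A(\tau)(\tau-\tau')A(\tau')$. Hence
$$\|A(\tau)-A(\tau')\|\le8\varepsilon^{-2}\|\tau-\tau'\|_\infty\qquad(|\tau|,|\tau'|\le1-\varepsilon).\tag{6}$$
By the Itô isometry,
$$\mathbb E\|Z(u)\|^2\le\gamma^2u/(1-u).\tag{7}$$
In particular, the time interval $[1-\varepsilon,1]$ contributes at most $\sqrt{8\varepsilon}$ to $J_n(g)$ in absolute value.

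Call a control *elementary* if there are times $0=u_0<\dots<u_k=1$ such that on $(u_l,u_{l+1}]$ it equals $\phi_l(W(u_1),\dots,W(u_l))$, where $\phi_l$ is constant on each of finitely many boxes partitioning $\mathbb R^l$.

**Lemma 7.**

1. *$J_n$ is continuous under convergence of controls in measure on $\Omega\times[0,1]$, and elementary controls are dense.*
2. *$J_n(g)-J_\infty(g)\to0$ as $n\to\infty$, uniformly over $[n]$-valued controls. Consequently $c_n\to c_\infty$.*
3. *$\inf J_n=-\sup J_n$.*

*Proof.* (1) Suppose $g^k\to g$ in measure. Then $\tau^k\to\tau$ uniformly in probability. By (5), (6) and the Itô isometry, $Z^k(u)\to Z(u)$ in $L^2$ for each $u<1$. Now use
$$|Z^k_{g^k}-Z_g|\le\|Z^k-Z\|+2\|Z\|\mathbf 1\{g^k\ne g\}$$
and dominated convergence, justified by (7).

For density, consider the sets $(u,u']\times\{(W(r_1),\dots,W(r_l))\in\text{a box}\}$ with all $r_i\le u$. Their finite unions form an algebra that generates the predictable $\sigma$-field up to null sets. So they approximate every predictable set in measure.

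(2) On the first $n$ coordinates, the matrices $A$ for the two problems differ by $(I-G\tau)^{-1}(G-I)(I-\tau)^{-1}$. Applied to $e_i$, this has norm at most $\sqrt2\,(n-1)^{-1/2}(1-|\tau|)^{-2}$. Use the Itô isometry on $[0,1-\varepsilon]$ and (7) on the rest. Elementary controls take finitely many values, so $c_n\to c_\infty$ follows from part 1.

(3) The control $W\mapsto g(-W)$ has value $-J_n(g)$. ∎

We now prove the numerical bounds in Theorem 2.

**Bounds for all $n$.** By (7), $c_n\le\int_0^1\sqrt{u/(1-u)}\,du=\pi/2$.

For the lower bound, use coordinate $1$ until time $1/2$. At that time $Z_1$ is standard normal and $Z_2=-Z_1/(n-1)$. Use the larger of these two coordinates for the remaining time. Since $Z$ is a martingale, $J_n=\gamma^2/(2\sqrt{2\pi})$. Hence $c_n>0.19$.

**Upper bound for $c_\infty$.** For $n=\infty$ we have $dZ_i=\mathbf 1\{g=i\}\,dW/(1-\tau_i)$. We adapt Shepp's solution of the stopping problem for a Brownian bridge [S].

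The function $M(x)=\int_0^\infty e^{-xy-y^2/2}dy$ is convex and satisfies $M'=xM-1$. Let $\alpha=0.8399\ldots$ be Shepp's constant, the root of $(1-\alpha^2)M(-\alpha)=\alpha$. Put $\varphi(x)=x+(1-\alpha^2)M(x)$ for $x\ge-\alpha$, and $\varphi(x)=0$ otherwise. Then $\varphi\ge0$, its derivative is bounded and Lipschitz, and
$$\varphi''-x\varphi'-\varphi+2x\le0\qquad(x\ne-\alpha).$$
Thus $f(z,r)=\sqrt{1-r}\,\varphi(\sqrt{1-r}\,(z-\alpha))$ is nonnegative, vanishes at $(0,0)$, and satisfies
$$z-\alpha+f_r+\frac{f_{zz}}{2(1-r)^2}\le0 .$$
Itô's formula for $f(Z_i,\tau_i)$ gives $\mathbb E\int_0^u(Z_i-\alpha)\,d\tau_i\le0$ for $u<1$. Summing over $i$ and letting $u\to1$ yields $c_\infty\le\alpha$.

**Lower bound for $c_\infty$.** Fix $\eta>0$. Use each coordinate in turn until it reaches $-\eta$. After being used for time $r$, a coordinate is a Brownian motion at time $r/(1-r)$. The lifetimes $\zeta$ are therefore i.i.d., and the reflection principle gives
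$$\mathbb P(\zeta>r)\le\eta k(r),\qquad k(r)=\sqrt{2(1-r)/(\pi r)} .$$
Let $U(u)$ be the expected number of coordinates started in $[0,u]$. Since $\sum_iZ_i(u)$ has mean zero, $\mathbb EZ_{g(u)}(u)=\eta(U(u)-1)$. Decomposing according to the last starting time gives
$$1=\int_{[0,u]}\mathbb P(\zeta>u-r)\,dU(r)\le\eta\,(k*dU)(u).$$

Expand $k(r)=\sqrt2\sum_jk_jr^{j-1/2}/\Gamma(j+\frac12)$. Then $(k_0,\dots,k_3)=(1,-\frac14,-\frac3{32},-\frac{15}{128})$, and all later coefficients are negative. Define
$$\omega(r)=\frac1{\sqrt2}\sum_{j=0}^3\frac{\omega_jr^{j-1/2}}{\Gamma(j+\frac12)},\qquad(\omega_0,\dots,\omega_3)=\big(1,\tfrac14,\tfrac5{32},\tfrac{23}{128}\big).$$
In the series $(\omega*k)(r)=\sum_l\big(\sum_j\omega_jk_{l-j}\big)r^l/l!$, the constant term is $1$, the next three terms vanish, and the rest are negative. So $\omega*k\le1$, and
$$\eta U(u)\ge\eta\,(\omega*k*dU)(u)\ge\int_0^u\omega .$$
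Integrating over $u$ and letting $\eta\to0$ gives
$$c_\infty\ge\tfrac23\sqrt{2/\pi}\,\big(1+\tfrac1{10}+\tfrac1{56}+\tfrac{23}{5040}\big)>0.597 .$$

## 5. Proof of Theorem 2

Let every $s_i$ equal $m$, so $N=mn$. Fix $\varepsilon\in(0,\frac12)$ and put $t_1=\lfloor(1-\varepsilon)N\rfloor$. In this section, implied constants depend only on $\varepsilon$. Write
$$\sigma^2=m(1-1/n),\qquad\delta(t)=p(t)-p(0),\qquad\eta_t=(q_t-y_t)/\sigma .$$
By (3),
$$\mathbb E\|\delta(t)\|^2=O(m/N^2)\qquad(t\le t_1).\tag{8}$$

### 5.1 An approximate formula for the conditional law

Define
$$\widetilde Z_t=\sum_{l=1}^tA(T(l)/N)\,e_{g_l}\,\eta_l .$$

**Lemma 8.** *For $t\le t_1$, we have $\mathbb E\|N\delta(t)-\sigma\widetilde Z_t\|_\infty=O(1)$.*

*Proof.* Put $R=N-t$, $\xi_i=H_i-T_i/n$ and $d_i=H_i-T_ip_i=\xi_i-T_i\delta_i$. We first show that
$$\mathbb E\|N\delta+Gd\|_\infty=O(1).\tag{9}$$

Write $\xi(t)=\sum_{l\le t}e_{g_l}\big[(y_l-q_l)+\delta_{g_l}(l-1)\big]$. The first terms in the brackets are martingale differences, with total variance at most $\sum_l\mathbb Eq_l=O(m)$. The second terms are controlled by (8). So $\|\xi\|$ and $\sum_i\xi_i$ have $L^2$ norm $O(\sqrt m)$. Since $\sum_iT_i|\delta_i|\le N\|\delta\|$, the same holds for $\|d\|$ and $\sum_id_i$.

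The event $\|\delta\|>\frac14$ has probability $O(m/N^2)$, and $\|N\delta+Gd\|_\infty\le2N$ always. This event therefore contributes $O(1)$ to (9). Fix a history with $\|\delta\|\le\frac14$, so that every $p_i\le\frac34$.

Suppose position $l$ was a miss on $i$. Erase the restriction at $l$, and let $p'$ be the common law of the resulting $R+1$ unrestricted cards. Restoring the restriction means conditioning on $C_l\ne i$. The first inequality of Lemma 4 gives $p_i'\le p_i\le\frac34$. The second then gives, for every $j$,
$$|p_j-p_j'|\le\frac1{4R(1-p_i')}\le\frac1R .$$
Hence, for $j\ne i$,
$$\mathbb P(C_l=j\mid\mathcal F_t)=\frac{p_j'}{1-p_i'}=\frac{p_j}{1-p_i}+O(1/R).$$
Counting the cards of type $j$ over all positions gives
$$m=H_j+Rp_j+\sum_{i\ne j}b_i\frac{p_j}{1-p_i}+O(1).$$
Substituting $b_i=T_i(1-p_i)-d_i$, we obtain
$$N\delta_j+d_j-\sum_{i\ne j}d_i\frac{p_j}{1-p_i}=O(1).$$
Now
$$\frac{p_j}{1-p_i}=\frac1{n-1}+\frac n{n-1}\Big(\delta_j+\frac{p_j\delta_i}{1-p_i}\Big).$$
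It follows that
$$\|N\delta+Gd\|_\infty=O\Big(1+\|\delta\|\Big(\|d\|+\Big|\sum_id_i\Big|\Big)\Big).$$
Cauchy–Schwarz and (8) prove (9).

Define $\hat\delta$ by $(NI-GT)\hat\delta=-G\xi$. Then $(NI-GT)(\delta-\hat\delta)=N\delta+Gd$, so (5) and (9) give
$$\mathbb E\|\delta(t)-\hat\delta(t)\|_\infty=O(1/N).\tag{10}$$
Subtracting the defining equations at consecutive times gives the exact recursion
$$N\big(\hat\delta(l)-\hat\delta(l-1)\big)=A(T(l)/N)\,e_{g_l}\Big(\frac1n+\hat\delta_{g_l}(l-1)-y_l\Big).$$
By (10), the last factor differs from $\sigma\eta_l$ by $O(1/N)$ in $L^1$. Sum over $l\le t$, using (5), and apply (10) once more. ∎

Since $q_t-1/n=\delta_{g_t}(t-1)$, Lemma 8 gives
$$\frac{\mathbb ES_{t_1}-t_1/n}\sigma=\frac1N\sum_{t\le t_1}\mathbb E(\widetilde Z_{t-1})_{g_t}+O(m^{-1/2}).\tag{11}$$

### 5.2 From strategies to controls

We realize the feedback by a Skorokhod embedding. Let $\theta_0=0$. Given $y_1,\dots,y_{t-1}$, which determine $g_t$ and $q_t$, let $\theta_t$ be the first time $u\ge\theta_{t-1}$ at which
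$$W(u)-W(\theta_{t-1})\in\{(q_t-1)/\sigma,\ q_t/\sigma\}.$$
Put $y_t=1$ if the first value is reached, and $y_t=0$ otherwise. Then $(y_t)$ has the correct law, and $\eta_t=W(\theta_t)-W(\theta_{t-1})$.

The *associated control* is $g(u)=g_t$ on $(\theta_{t-1},\theta_t]$, with $g(u)=1$ after $\theta_N$.

**Proposition 9.** *As $m\to\infty$, we have $(\mathbb ES-m)/\sigma-J_n(g)\to0$, uniformly in $n$ and in the strategy.*

*Proof.* The duration $\Delta_t=\theta_t-\theta_{t-1}$ has conditional mean $V_t=q_t(1-q_t)/\sigma^2$. Since $|V_t-1/N|\le\|\delta(t-1)\|/\sigma^2$, (8) gives
$$\|V_t-1/N\|_{L^2}=O(m^{-1/2}/N)\qquad(t\le t_1).\tag{12}$$
The Burkholder–Davis–Gundy inequality gives $\mathbb E\Delta_t^2=O(\mathbb E\eta_t^4)=O(\mathbb EV_t/m)$. Hence $\sum_{t\le t_1}\mathbb E\Delta_t^2=O(1/m)$. Put
$$\Lambda=\frac1N+\max_{1\le t\le t_1}\Big(\Delta_t+|\theta_t-t/N|+\|\tau(\theta_t)-T(t)/N\|\Big).$$
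Split $\Delta_t-1/N$ as $(\Delta_t-V_t)+(V_t-1/N)$. Doob's inequality for the sums of the first parts, and (12) for the second parts, give
$$\mathbb E\Lambda^2=O(1/m).\tag{13}$$

Let $Y(u)$ be the stochastic integral against $W$ whose integrand is $A(T(t)/N)e_{g_t}$ on $(\theta_{t-1},\theta_t]$ for $t\le t_1$, and zero afterwards. Then $Y(\theta_t)=\widetilde Z_t$, and
$$\|Y(u)-\widetilde Z_{t-1}\|=O(1/\sigma)\qquad(\theta_{t-1}\le u\le\theta_t).\tag{14}$$

Compare $Y$ with $Z^\circ(u)=Z(\min\{u,1-\varepsilon\})$. By (6), their integrands differ by $O(\Lambda)$ up to time $\min\{\theta_{t_1},1-\varepsilon\}$. They then differ by $O(1)$ on an interval of length at most $\Lambda$, after which both vanish. The Itô isometry and Doob's inequality give
$$\mathbb E\sup_u\|Y-Z^\circ\|^2=O(m^{-1/2}),\qquad\mathbb E\sup_u\|Z^\circ\|^2=O(1).$$
Using these estimates with (13), then (14), and finally (12), we get
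$$\begin{aligned}\mathbb E\int_0^{1-\varepsilon}Z_{g(u)}(u)\,du&=\mathbb E\int_0^{\theta_{t_1}}Y_{g(u)}(u)\,du+O(m^{-1/4})\\&=\sum_{t\le t_1}\mathbb E\big[V_t(\widetilde Z_{t-1})_{g_t}\big]+O(m^{-1/4})\\&=\frac1N\sum_{t\le t_1}\mathbb E(\widetilde Z_{t-1})_{g_t}+O(m^{-1/4}).\end{aligned}$$
This matches (11).

The omitted part of $J_n(g)$ is at most $\sqrt{8\varepsilon}$ in absolute value. For large $m$, (2), (3) and (4) bound the omitted part of the score:
$$\big|\mathbb E(S-S_{t_1})-(N-t_1)/n\big|\le2\sqrt{\varepsilon m+1}+\log(4m)+18 .$$
Divide by $\sigma\ge\sqrt{m/2}$, let $m\to\infty$, and then let $\varepsilon\to0$. ∎

### 5.3 From controls to strategies

Proposition 9 and Lemma 7(3) show that $|\mathbb ES-m|\le c_n\sqrt m+o(\sqrt m)$, uniformly in $n$ and in the strategy.

For the matching bounds, a subsequence argument reduces us to sequences with $m\to\infty$ along which $n$ is constant or tends to infinity. Let $n^*$ be the limit of $n$. Fix an elementary $[n^*]$-valued control $g^*$, given by times $u_l$ and functions $\phi_l$. Its values eventually lie in $[n]$.

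The player can compute $M_t=\eta_1+\dots+\eta_t$ from the feedback. In rounds $\lfloor Nu_l\rfloor<t\le\lfloor Nu_{l+1}\rfloor$, let the player guess
$$\phi_l\big(M_{\lfloor Nu_1\rfloor},\dots,M_{\lfloor Nu_l\rfloor}\big).$$
In the embedding, $M_t=W(\theta_t)$. By (13), $\theta_{\lfloor Nu\rfloor}\to u$ in probability for each $u<1$. The boundaries of the boxes have Gaussian measure zero, so the associated controls converge to $g^*$ in measure.

Proposition 9 and Lemma 7 now give $(\mathbb ES-m)/\sigma\to J_{n^*}(g^*)$. By Lemma 7, we can choose $g^*$ so that this limit is arbitrarily close to either of $\pm\sup J_{n^*}$. Since $c_n\to c_{n^*}$, Theorem 2 follows. ∎

## 6. Fixed multiplicity: proof of Theorem 3(a)

The *interval game* has countably many copies of $[0,1]$, each containing $m$ independent uniform points. A *$K$-step strategy* makes $K$ moves. In each move it chooses an interval, inspects the leftmost uninspected piece of length $1/K$, and learns how many points that piece contains. The score is the number of points found.

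Let $\lambda_m^+$ and $\lambda_m^-$ be the supremum and infimum of the expected score over all $K$ and all $K$-step strategies. We show that $P^\pm_{m,n}\to\lambda_m^\pm$. Constants in this section may depend on $m$.

An $N$-step strategy that uses only the first $n$ intervals is also a strategy for the card game. Conversely, every card strategy extends to such a strategy.

**Lemma 10.** *The expected scores of such a strategy in the two games differ by $o(1)$ as $n\to\infty$, uniformly in the strategy.*

*Proof.* We first show that each round has expected score $O(1/N)$ in either game. In the interval game put $p_j(t)=(m-H_j)/(N-T_j)$. This is the conditional mean number of points in each uninspected piece of interval $j$, and it is a martingale for $t<N$.

Suppose $T_j(t)\le N/2+1$. Then $p_j(t)=O(1/N)$ in the interval game. In the card game, Lemma 6 and $p_j\le1$ give $p_j(t)\le2(m+1+S)/N$, and $\mathbb ES=O(1)$ by Theorem 1.

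At most one index $j^*$ ever has $T_{j^*}>N/2$. Let $\nu$ be the first time this happens. By optional stopping,
$$\mathbb E[p_{j^*}(t);\ \nu\le t]=\mathbb E[p_{j^*}(\nu);\ \nu\le t]=O(1/N).$$
This proves the claim. In particular, the last $\lceil\varepsilon N\rceil$ rounds contribute $O(\varepsilon+1/N)$ in either game.

Now couple the earlier rounds. As long as the histories agree, a move on $j$ yields a $\mathrm{Bin}(m-H_j,1/(N-T_j))$ count in the interval game. By Lemma 6, the hit probability in the card game is
$$\frac{m-H_j}{N-T_j}+O_\varepsilon\Big(\frac{1+S_t}{N^2}\Big).$$
A step-by-step coupling of the first $\lfloor(1-\varepsilon)N\rfloor$ rounds therefore fails with probability $O_\varepsilon(1/N)$.

In these rounds $p_j\le m/(\varepsilon N)$ in both games. So the conditional expected score in these rounds, from a failure onward, is at most $m+m/\varepsilon$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

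Lemma 10 gives $\limsup P^+_{m,n}\le\lambda_m^+$ and $\liminf P^-_{m,n}\ge\lambda_m^-$.

Conversely, a fixed deterministic $K$-step strategy uses only finitely many intervals. Imitate each of its moves by $\lfloor N/K\rfloor$ moves of length $1/N$, and spend the leftover moves on interval $1$. Almost surely, the imitation sees the same counts and has the same score for all large $N$. Bounded convergence and Lemma 10 give the reverse inequalities. ∎

## 7. Two cards of each type: proof of Theorem 3(b)

Picard iteration gives a unique continuous solution of (1), and it is nonnegative and Lipschitz. For $0<h\le a\le1$ define
$$\psi(h)=\frac{w(h)}{v(h)}-h,\qquad B(h,a)=\int_0^hv(x)\,\mathbf 1\{\psi(x)>a-h\}\,dx .$$

### 7.1 Properties of the solution

Rewrite (1) as
$$v(h)=2\int_0^h(1-h+x)(1+v(x))\,dx+2\int_0^h\big(w(x)-(1-h+x)v(x)\big)_+dx .$$
The last term is Lipschitz and nondecreasing in $h$. Let $\beta\ge0$ be its almost-everywhere derivative, and put $X=1+v-w$. Then $v'=2X+\beta$, that is, $w''-2w'+2w=\beta$. Therefore
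$$\begin{aligned}w(h)&=e^h\sin h+\int_0^he^{h-x}\sin(h-x)\,\beta(x)\,dx,\\X(h)&=e^h\cos h+\int_0^he^{h-x}\cos(h-x)\,\beta(x)\,dx .\end{aligned}\tag{15}$$
In particular $X\ge e^h\cos h\ge1$ on $[0,1]$. Thus $w\le v$, $v'\ge2$ and $v(h)\ge2h$.

Since $w\le v$, we have $\beta(h)\le2\int_0^hv=2(w-h)$. Hence $(2w-v)'=2w-\beta\ge2h$, and
$$1\le v/w<2\le v'.\tag{16}$$
It follows that $\psi'=(v-wv')/v^2<0$. Also $\psi(0+)=\frac12$. Consequently $\beta(h)=2B(h,1)$, which is continuous and vanishes for $h\le\frac12$.

For $h\ge\frac12$ we have $\tan(h-\frac12)\le h$, so the integrals in (15) make a nonnegative contribution to $hX-w$. Using $\sin h-h\cos h\le h^3/3$, we obtain
$$hX-w+h\ge h-e^hh^3/3\ge0\qquad(\tfrac12\le h\le1).\tag{17}$$
The integrals also make a nonnegative contribution to $hv-w=hX-(1-h)w-h$. At $h=0.8$ this gives
$$hv-w\ge e^{0.8}(0.8\cos0.8-0.2\sin0.8)-0.8>0.1 .$$
So $\psi(0.8)<0$.

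We claim that
$$v(1+v)\ge wv',\quad\text{equivalently}\quad\psi'\ge-1,\qquad\text{on }(0,0.8].\tag{18}$$
Indeed,
$$v(1+v)-wv'=X^2-X+w^2-\big(1+2B(h,1)\big)w .$$
For $h\le\frac12$ this equals $e^h(e^h-\cos h-\sin h)\ge0$.

For $\frac12\le h\le0.8$ we have $1-h>\psi(\frac12)=0.138\ldots$. Hence $B(h,1)\le w(\frac12)-\frac12$, where $w(\frac12)=0.790\ldots$. Also $X\ge e^h\cos h\ge1.44$. The expression is then at least $X^2-X-w(\frac12)^2\ge0.6336-0.791^2>0$. This proves (18).

### 7.2 A potential function

Let $h$ be the total length still to be inspected. An interval is in *state* $(r,a)$ if it has $r$ unfound points and uninspected length $a$. Necessarily $a\ge h$. Define
$$f_0=0,\qquad f_1(h,a)=\big(w(h)/a-v(h)\big)_+,\qquad f_2(h,a)=F(h,a)-v(h),$$
where
$$F(h,a)=\frac2{a^2}\int_0^h(a-h+x)\big[1+v(x)+f_1(x,a-h+x)\big]dx .$$
These functions are bounded on $0\le h\le a\le1$, $a>0$, and vanish at $h=0$. Equation (1) says that $f_2(h,1)=0$.

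**Lemma 11.** *Each $f_r(h,a)$ is nondecreasing in $h\in[0,a]$.*

*Proof.* Where $f_1>0$ we have $\psi(h)>a-h\ge0$. So $h<0.8$, and (18) gives
$$\partial_hf_1=(1+v)/a-v'\ge(1+v)v/w-v'\ge0 .$$

For $f_2$ we must show $\partial_hF(h,a)\ge\partial_hF(h,1)=v'(h)$. Differentiation gives
$$\tfrac12a^2\,\partial_hF=a(1+v)-w+(w-av)_++B(h,a).$$
If $a\le w/v$, then $B(h,a)=w-h$ and $\partial_hF=2(a+w-h)/a^2$, which decreases in $a$. We may therefore assume $\max\{h,w/v\}\le a\le1$. In this range,
$$\tfrac12a^2\big(\partial_hF-v'\big)\ge(1-a)\big[a(1+v)-(1+a)w\big]+B(h,a)-B(h,1).\tag{19}$$

If $h\le\frac12$, the bracket is at least $a(1-w)\ge0$, and $B(h,a)\ge B(h,1)$. This settles that case.

Suppose $h\ge\frac12$. For $0\le d\le\frac12$, define $x(d)$ by $\psi(x(d))=d$, with $x(\frac12)=0$. By (18),
$$x(1-h)\ge h-\tfrac12,\qquad x(a-h)-x(1-h)\ge1-a .$$
Also $x(a-h)\le h$, because $a\ge w/v$. Using $v(x)\ge2x$, we get
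$$B(h,a)-B(h,1)=\int_{x(1-h)}^{x(a-h)}v\ \ge\ (1-a)(2h-a).$$
The right side of (19) is therefore at least
$$(1-a)\big[a(v-w)-w+2h\big]\ge(1-a)\big[hX-w+h\big],$$
which is nonnegative by (17). ∎

### 7.3 Optimality

View a $K$-step strategy as inspecting continuously at unit speed. The active interval, in state $(r,a)$, yields a point at rate $r/a$. Define
$$\Phi=v(h)+\sum_if_{r_i}(h,a_i).$$
Untouched intervals contribute zero, so the sum is finite and initially $\Phi=v(1)$. By Lemma 11, $\Phi\ge0$, and the term of an idle interval cannot increase with time.

The score, $v(h)$ and the term of the active interval have combined drift
$$-(\partial_h+\partial_a)(v+f_r)+\frac ra\,(1+f_{r-1}-f_r),$$
where the last term is absent if $r=0$. There are four cases.

- If $r=2$, the drift is zero by the definition of $F$.
- If $r=1$ and $w>av$, it is zero because $w'=1+v$.
- If $r=1$ and $w<av$, it is $1/a-v'$, which is negative by (16).
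- If $r=0$, it is $-v'<0$.

While an interval is active, $a-h$ is constant. Since $\psi$ is strictly decreasing, the boundary $w=av$ takes up no time. Thus the score plus $\Phi$ is a supermartingale, and $\lambda_2^+\le v(1)$.

Now consider the continuous form of the strategy in Theorem 3(b). It inspects a new interval until it finds a point, and stays for the second point exactly when $w(h)>av(h)$. This condition says $\psi(h)>a-h$, so it persists while that interval is active. Hence only the first two cases occur.

An abandoned interval has $f_r=0$, and this remains true by Lemma 11. So the score plus $\Phi$ is a martingale. Here $\Phi$ is bounded and tends to zero almost surely as $h\to0$. The expected score is therefore $v(1)$.

Almost surely, this strategy uses finitely many intervals, meets no tie in its decisions, and finds no point at the final instant. Its $N$-step version on the first $n$ intervals then makes the same decisions and finds the same points for all large $n$. By Fatou's lemma and Lemma 10, the stated card strategy has expected score at least $v(1)-o(1)$. Together with part (a), this proves Theorem 3(b). ∎

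**Remark.** Substituting $\beta(h)=2B(h,1)$ into (15) gives a formula suitable for numerical evaluation:
$$\lim_{n\to\infty}P^+_{2,n}=e(\sin1+\cos1)-1+2\int_{\{\psi>0\}}v(x)\,e^{\psi(x)}\sin\psi(x)\,dx .$$

## References

[BH] D. Blackwell and J. L. Hodges, Jr., Design for the control of selection bias, *Ann. Math. Statist.* 28 (1957), 449–460.

[CDGM] F. R. K. Chung, P. Diaconis, R. L. Graham and C. L. Mallows, On the permanents of complements of the direct sum of identity matrices, *Adv. Appl. Math.* 2 (1981), 121–137.

[DG] P. Diaconis and R. Graham, The analysis of sequential experiments with feedback to subjects, *Ann. Statist.* 9 (1981), 3–23.

[DGHS] P. Diaconis, R. Graham, X. He and S. Spiro, Card guessing with partial feedback, *Combin. Probab. Comput.* 31 (2022), 1–20.

[DGS] P. Diaconis, R. Graham and S. Spiro, Guessing about guessing: practical strategies for card guessing with feedback, *Amer. Math. Monthly* 129 (2022); arXiv:2012.04019.

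[L] C. Luo, Extremal expectations in card guessing with partial feedback: proofs of two conjectures of Diaconis–Graham–Spiro, arXiv:2609.25062 (2026).

[LPP] K. Litwack, O. Pikhurko and S. Pongnumkul, How to play Dundee, arXiv:0803.0156 (2008).

[LW] J. H. van Lint and R. M. Wilson, *A Course in Combinatorics*, 2nd ed., Cambridge University Press, 2001.

[N] Z. Nie, The number of correct guesses with partial feedback, arXiv:2212.08113 (2022).

[S] L. A. Shepp, Explicit solutions to some problems of optimal stopping, *Ann. Math. Statist.* 40 (1969), 993–1010.
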